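\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\hS}{\widehat{\mathscr{S}}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\sB}{\mathscr{B}^{\mathrm{ss}}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Projective birepresentations of Soergel bimodules}
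\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the projective birepresentations of Soergel bimodules, that is, the ones given by separable algebras, for an arbitrary finite Coxeter group in characteristic zero. We prove that every indecomposable separable algebra is the endomorphism algebra of a bimodule over the invariants of a parabolic subgroup. We deduce that a simple transitive birepresentation has a projective cover if and only if it is the cell birepresentation attached to the longest element of a standard parabolic subgroup. The proofs are uniform and do not use the classification of simple transitive birepresentations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

The representation theory of a finite dimensional algebra starts from two lists, the simple modules and the indecomposable projective modules, and from the bijection between them. For finitary bicategories, most of the work so far concerns the first list, see e.g. \cite{MM1,MM5,KMMZ,MMMTZ1} and the survey \cite{Mi}. Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang \cite{MMMTZ1} described birepresentations of fiab bicategories by internal (co)algebras and reduced the simple transitive ones to small subquotients. Their motivating example is the bicategory $\cS$ of Soergel bimodules of a finite Coxeter system $(W,S)$, whose graded simple transitive birepresentations they classified in \cite{MMMTZ2}, in all types except $H_3$ and $H_4$.

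This paper is about the second list. A projective module is cut out of a free module by an idempotent. One categorical level higher, the role of idempotents is played by separable algebras, see Douglas and Reutter \cite[Section 1.3]{DR}. We therefore call a birepresentation \emph{projective} if it consists of the modules over a separable algebra.

For $\cS$ there is a familiar supply of these. For every $I\subseteq S$, the Soergel bimodule $B_{w_I}$ of the longest element of the parabolic subgroup $W_I$ is a separable algebra, and its modules are Williamson's singular Soergel bimodules \cite{Wi}. Recio \cite{Rec} used this to exhibit singular Soergel bimodules as a part of the higher idempotent completion of Soergel bimodules. There is also a reason to expect many more. A key step in \cite[Section 6]{MMMTZ2} is that the bimodule of every Duflo involution, parabolic or not, becomes separable in a suitable subquotient of $\cS$. If higher idempotents could be lifted like ordinary ones, there would be ``singular Soergel bimodules'' for every Kazhdan--Lusztig cell.

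We show that this does not happen, and determine exactly which simple transitive birepresentations are covered by projective ones. Our first result is the \emph{structure theorem} (Theorem \ref{thm:structure}). Let $R$ be the ring of formal functions on the reflection representation. Separable algebras in $\cS$ lift to Soergel bimodules over $R$, and \emph{every indecomposable one is of the form $\End_{R^I}(M)$, for a subset $I\subseteq S$ and an $R$-$R^I$-bimodule $M$}. Here $R^I$ is the ring of $W_I$-invariants, and $W_I$ is determined by the algebra up to conjugacy. The statement resembles Puig's description of nilpotent blocks \cite{Pu}, with $M$ in the place of an endopermutation module.

Our second result is the \emph{projective cover theorem} (Theorem \ref{thm:cover} and Corollary \ref{cor:cover}). Every indecomposable projective birepresentation has a unique simple transitive quotient, and \emph{the quotients which occur are precisely the cell birepresentations of the elements $w_I$}. Moreover, up to Morita equivalence, every indecomposable separable algebra is the direct sum of some $B_{w_I}$ and of bimodules from strictly higher two-sided cells. For instance, all simple transitive birepresentations have projective covers in type $A$, the dihedral ones attached to Dynkin diagrams of types $D$ and $E$ have none, and in type $E_8$ there are two-sided cells for which no projective cover exists at all. We do not classify the bimodules $M$ that occur for a given $I$, see Example \ref{ex:syzygy}.

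Let us outline the proofs. The lifting (Section \ref{section:projective}) is the cohomological argument behind Ocneanu rigidity, cf. \cite[Section 9]{ENO}. It turns a separable algebra into an order over $R^W$, which is hereditary in codimension one. In Section \ref{section:codim} we compare the structure of hereditary orders with that of Soergel bimodules along a wall. This bounds the ramification and shows that a certain multiplicity function on $W$ is monotone across every wall. In Section \ref{section:structure}, purity of the branch locus identifies the center with $R^H$ for a subgroup $H$ of $W$. Monotonicity then forces $H$ to be the stabilizer of the barycenter of the multiplicity function, and hence to be parabolic.

Finally, in Section \ref{section:covers} we show that the category of all $R^I$-bimodules which are free over $R^W$ has a semisimplification, in the spirit of \cite{BC,BW,EO}. An integrality argument produces an invertible object in it, which identifies the simple transitive quotients. We need only the classification of indecomposable (singular) Soergel bimodules and the freeness of their morphism spaces. In particular, we use neither Soergel's conjecture nor \cite{MMMTZ2}, and types $H_3$ and $H_4$ are included.

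\section{Soergel bimodules and projective birepresentations}\label{section:projective}

In this section we fix the setup and lift separable algebras to the ring of formal functions. For finitary birepresentations, stable ideals, cells and cell birepresentations we follow \cite[Section 2]{MMMTZ1}.

\subsection{Notation}\label{subsection:notation}

Throughout, the ground field is $\mathbb{C}$ and $(W,S)$ is a finite Coxeter system.
\begin{itemize}
\item $V$ is the real reflection representation, $\langle{}_{-},{}_{-}\rangle$ is an invariant scalar product on $V$, and $\Sigma\subset V$ is the open fundamental chamber.

\item $R$ is the ring of complex formal power series on $V$. For $I\subseteq S$, we write $W_I$ for the parabolic subgroup, $w_I$ for its longest element and $R^I$ for its invariants. We put $O:=R^W$ and denote its maximal ideal by $\mathfrak{m}$. All these rings are power series rings, and $R$ is free over each of them.

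\item $K\subseteq L$ are the fraction fields of $O\subseteq R$, and $\Kb$ is an algebraic closure of $L$. We identify $W=\Gal(L/K)$ with the set of $K$-embeddings $L\to\Kb$.

\item A \emph{lattice} is an $R^J$-$R^I$-bimodule, for some $I,J\subseteq S$, on which $O$ acts centrally and which is free of finite rank over $O$. By the Auslander--Buchsbaum formula, it is free over $R^J$ and over $R^I$. We write $XY$ for the tensor product of composable lattices. Since $O$ is complete, lattices satisfy the Krull--Schmidt theorem.

\item For $w\in W$, the lattice $R_w$ is $R$ with the right action $x\cdot r=x\,w(r)$.
\end{itemize}

Let $j_I\in R^I$ be the product of the positive roots which do not belong to $W_I$. It generates the different of $R^I$ over $O$, so that $R^I$ is a symmetric $O$-algebra with the form
\begin{gather}\label{eq:form}
\lambda_I(x):=\Tr_{L^{W_I}/K}(x/j_I).
\end{gather}
Consequently, the dual $X^{\star}:=\Hom_O(X,O)$ of an $R^J$-$R^I$-lattice $X$ is both left and right adjoint to $X$, see e.g. \cite{Br}. The evaluations $X^{\star}X\to R^I$ and $XX^{\star}\to R^J$ are the bimodule maps whose composites with $\lambda_I$ and $\lambda_J$ are the canonical pairings.

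The \emph{character} $\ch X$ of a lattice is the class of $X\otimes_OK$ in the Grothendieck group of modules over the semisimple algebra $L^{W_J}\otimes_KL^{W_I}$. This group is free on $W_J\backslash W/W_I$, and characters respect tensor products and duals. If $X$ is an $R$-$R$-lattice, then
\begin{gather*}
X\otimes_O\Kb=\bigoplus_{y,z\in W}X_{y,z},\qquad
\ch X=\sum_{w\in W}(\dim X_{1,w})\,w\in\mathbb{Z}W,
\end{gather*}
where $r\in R$ acts on $X_{y,z}$ by $y(r)$ on the left and by $z(r)$ on the right.

\subsection{Soergel bimodules}\label{subsection:soergel}

Let $\hS$ be the full subcategory of $R$-$R$-lattices given by the additive closure of all tensor products of the $B_s:=R\otimes_{R^s}R$, for $s\in S$. It is closed under duals and contains the indecomposable lattices $B_{w_I}=R\otimes_{R^I}R$. Its finitary form $\cS$, defined over the coinvariant algebra $R/\mathfrak{m}R$, has the same objects and
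\begin{gather*}
\Hom_{\cS}(X,Y):=\Hom_{\hS}(X,Y)\otimes_OO/\mathfrak{m}.
\end{gather*}
We regard $\cS$ as a one-object fiab bicategory.

Let $\hS_I$ be the additive closure of the restrictions of the objects of $\hS$ to $R^I$ on both sides. This is the monoidal category of singular Soergel bimodules. We use the following results of Soergel \cite{So} and Williamson \cite{Wi}.
\begin{enumerate}[(S1)]
\item The morphism spaces of $\hS$ are free of finite rank over $R$, and hence over $O$.
\item The indecomposable objects of $\hS_I$ are indexed by $W_I\backslash W/W_I$, and their characters are unitriangular with respect to the Bruhat order. Thus, $\ch$ maps the split Grothendieck ring of $\hS_I$ isomorphically onto the Grothendieck ring of $L^{W_I}\otimes_KL^{W_I}$-modules. For $I=\emptyset$, the latter is $\mathbb{Z}W$.
\end{enumerate}
These results are stated there for graded bimodules over the polynomial ring. They pass to the completion because completion is flat and because a finite dimensional graded algebra is local if its degree zero part is.

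We write $\mathbf{C}_I$ for the cell birepresentation of the left cell containing $B_{w_I}$. By definition, it is the quotient of $\add(\cS B_{w_I})\subseteq\cS$ by its unique maximal stable ideal.

\subsection{Projective birepresentations}\label{subsection:projective}

An algebra $A$ in a monoidal category is \emph{separable} if its multiplication $AA\to A$ splits as a morphism of $A$-bimodules. In this case, every right $A$-module $X$ is a direct summand of the free module $XA$. Hence, the right modules over a separable algebra $A$ in $\cS$ form a finitary birepresentation $\mathbf{mod}_{\cS}(A)$.

\begin{definition}\label{def:projective}
A birepresentation of $\cS$ is \emph{projective} if it is equivalent to $\mathbf{mod}_{\cS}(A)$ for a separable algebra $A$ in $\cS$. A simple transitive birepresentation \emph{has a projective cover} if it is equivalent to the quotient of a projective birepresentation by a stable ideal.
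\end{definition}

Projective birepresentations are the objects of the idempotent completion of $\cS$ in the sense of \cite[Construction 1.3.9]{DR}. Products of algebras correspond to direct sums of birepresentations, so it suffices to consider indecomposable algebras.

\subsection{Lifting separable algebras}\label{subsection:lifting}

\begin{proposition}\label{prop:lifting}
Every separable algebra in $\cS$ is the reduction of a separable algebra in $\hS$.
\end{proposition}

\begin{proof}
Let $A$ be a separable algebra in $\cS$. For every $A$-bimodule $X$ in $\cS$, the Hochschild complex $\Hom_{\cS}(A^{n},X)$, $n\geq0$, is exact in positive degrees, because a splitting of the multiplication provides the usual contracting homotopy.

Choose a lift $\mu\in\Hom_{\hS}(AA,A)$ of the multiplication and suppose that it is associative modulo $\mathfrak{m}^i$, for some $i\geq1$. By (S1), its associator defines an element of
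\begin{gather*}
(\mathfrak{m}^i/\mathfrak{m}^{i+1})\otimes\Hom_{\cS}(A^3,A).
\end{gather*}
This element is a cocycle, hence a coboundary. We can therefore correct $\mu$ by an element of $\mathfrak{m}^i\Hom_{\hS}(AA,A)$ so that it becomes associative modulo $\mathfrak{m}^{i+1}$. In the limit we obtain an associative lift.

Now $A$ is an associative $O$-algebra, free of finite rank, and $A/\mathfrak{m}A$ is unital. An idempotent lifting the unit is a unit $1_A$ of $A$, by Nakayama's lemma. Since $\mu$ is balanced over $R$, we have $1_Ar=r1_A$ for all $r\in R$. Thus, $A$ is a unital algebra in $\hS$.

The kernel $\Omega$ of $\mu$ is an $A$-bimodule. As an $R$-bimodule it is a direct summand of $AA$, so it belongs to $\hS$. The complex $\Hom_{\hS}(A^n,\Omega)$ consists of free $O$-modules of finite rank and its reduction is exact in degree one, so it is itself exact in degree one. Hence, there is $\omega\in\Omega$ such that $a\otimes1-1\otimes a=a\omega-\omega a$ for all $a\in A$. The element $1\otimes1-\omega$ commutes with $A$ and defines a splitting of $\mu$.
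\end{proof}

Any lift of an indecomposable algebra is indecomposable. From now on, $A$ denotes a separable algebra in $\hS$. In other words, $A$ is an $O$-algebra with a homomorphism $R\to A$, which belongs to $\hS$ as an $R$-bimodule, and there is an element
\begin{gather}\label{eq:separability}
\sum_i a_i\otimes b_i\in A\otimes_RA\quad\text{commuting with $A$ and satisfying}\quad\sum_ia_ib_i=1.
\end{gather}
Every $A$-module $X$ is a direct summand of $A\otimes_RX$. This gives the following property, which persists under any base change of $O$ and under passing to direct factors of the algebra:
\begin{gather}\label{eq:relative}
\text{an $A$-module which is projective over $R$ is projective over $A$.}
\end{gather}

\section{Separable algebras in codimension one}\label{section:codim}

In this section we describe $A$ at the prime ideals of $O$ of height at most one.

\subsection{The generic fiber}\label{subsection:generic}

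The algebra $A\otimes_OK$ is separable over $L$, hence over $K$. Therefore,
\begin{gather*}
A\otimes_O\Kb=\prod_{x\in\mathcal{X}}\End_{\Kb}(E_x)
\end{gather*}
for a finite set $\mathcal{X}$, on which $G:=\Gal(\Kb/K)$ acts. For $x\in\mathcal{X}$ and $y\in W$, let $m_x(y)$ be the dimension of the subspace of $E_x$ on which every $r\in R$ acts by $y(r)$. The group $G$ acts on $W$ by left multiplication via the restriction $G\to W$. For all $g\in G$ we have
\begin{gather}\label{eq:multiplicities}
m_{gx}(gy)=m_x(y),\qquad\dim\End_{\Kb}(E_x)_{y,z}=m_x(y)\,m_x(z).
\end{gather}

\subsection{Soergel bimodules along a wall}\label{subsection:wall}

Let $\mathfrak{p}$ be a height one prime of $O$, and let $O'$ be the completed strict henselization of $O_{\mathfrak{p}}$. Then $O'\cong\Bbbk[[\pi]]$ for an algebraically closed field $\Bbbk$ of characteristic zero. We write $K'$ for its fraction field and $X':=X\otimes_OO'$ for any lattice $X$.

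Choose a $K$-embedding of $\Kb$ into an algebraic closure of $K'$. The absolute Galois group of $K'$ is procyclic, and we let $\gamma\in G$ be the image of a topological generator. The image of $\gamma$ in $W$ generates the inertia group of a height one prime of $R$, so it is either trivial or a reflection. Every reflection occurs for a suitable choice of $\mathfrak{p}$ and of the embedding.

If the image is trivial, then $R'$ is a product of copies of $O'$. If it is a reflection $t$, then the primitive idempotents of $R'$ correspond to the cosets $\{y,ty\}$ in $W$. We write $\varepsilon_y=\varepsilon_{ty}$ for them. Each $R_{\varepsilon}:=\varepsilon R'$ is isomorphic to $\Bbbk[[\sqrt{\pi}]]$, and the stabilizer of $\varepsilon_y$ in $W$ is generated by the reflection $y^{-1}ty$. We call the bimodules $R_{\varepsilon}\otimes_{O'}R_{\eta}$, for primitive idempotents $\varepsilon$ and $\eta$, \emph{free}.

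The following is a version of the well-known subgeneric description of Soergel bimodules, cf. \cite{So,Fi}.

\begin{lemma}\label{lemma:wall}
Suppose that $\gamma$ maps to a reflection $t$. Let $B\in\hS$, let $D$ be a direct summand of the $R'$-bimodule $B'$, and let $y,z\in W$ be such that $y\Sigma$ and $z\Sigma$ lie on the same side of the hyperplane of $t$. Then $\varepsilon_yD\varepsilon_z$ is a direct sum of free bimodules and of exactly
\begin{gather*}
\dim D_{y,z}-\dim D_{y,tz}
\end{gather*}
copies of $\varepsilon_yR'_{y^{-1}z}$. In particular, this number is non-negative.
\end{lemma}

Here $D_{y,z}$ is defined as in Subsection \ref{subsection:notation}, over the algebraic closure of $K'$.

\begin{proof}
Put $\varepsilon:=\varepsilon_y$, and call $w\in W$ \emph{short} if $w\Sigma$ and $\Sigma$ lie on the same side of the hyperplane of $y^{-1}ty$. We claim that $\varepsilon B'$ is a direct sum of free bimodules and of bimodules $\varepsilon R'_w$ with $w$ short. All of these are indecomposable, so by the Krull--Schmidt theorem it suffices to treat products of the $B_s$.

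The claim holds for $B=R$. Multiplying a free bimodule by $B'_s$ on the right gives a direct sum of free bimodules. It remains to consider $\varepsilon R'_wB'_s$ for a short element $w$. If $s$ fixes $w^{-1}(\varepsilon)$, then this bimodule is free. Otherwise it is isomorphic to $\varepsilon R'_w\oplus\varepsilon R'_{ws}$. In that case, the only hyperplane separating $w\Sigma$ from $ws\Sigma$ is that of $wsw^{-1}\neq y^{-1}ty$, so $ws$ is short as well. This proves the claim.

We have $\varepsilon R'_w\varepsilon_z\neq0$ if and only if $w\in\{y^{-1}z,y^{-1}tz\}$, and only the first of these two elements is short. A free summand of $\varepsilon_yD\varepsilon_z$ contributes one to both $\dim D_{y,z}$ and $\dim D_{y,tz}$, whereas $\varepsilon R'_{y^{-1}z}$ contributes one to the former and zero to the latter.
\end{proof}

\subsection{Ramification and monotonicity}\label{subsection:ramification}

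\begin{proposition}\label{prop:local}
With the notation above, the following hold.
\begin{enumerate}[$($i$)$]
\item\label{local-1} Every $\gamma$-orbit in $\mathcal{X}$ has at most two elements, and has one element if $\gamma$ maps to $1\in W$. The algebra $A'$ is a product of matrix algebras, one for each orbit. It is a matrix algebra over $\Bbbk[[\pi]]$ for an orbit with one element, and over $\Bbbk[[\sqrt{\pi}]]$ for an orbit with two.

\item\label{local-2} Suppose that $\gamma$ maps to a reflection $t$ and that $\gamma x\neq x$. Then the integers
\begin{gather*}
\delta(y):=m_x(y)-m_x(ty),
\end{gather*}
for $y\Sigma$ on a fixed side of the hyperplane of $t$, are either all non-negative or all non-positive, and they are not all zero.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\gamma$ maps to $1$, then $R'$ is separable over $O'$. Hence, so is $A'$, which is therefore a product of matrix algebras over $O'$. From now on, assume that $\gamma$ maps to a reflection $t$.

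Since $R'$ is a product of discrete valuation rings, \eqref{eq:relative} shows that $A'$ is a hereditary order. We recall the structure of such orders from \cite[Theorems 39.14 and 40.7]{Rei}. The order $A'$ is a product of hereditary orders $D$ in the simple factors of $A\otimes_OK'$, and these factors correspond to the $\gamma$-orbits in $\mathcal{X}$. For an orbit with $e$ elements, the factor is a matrix algebra over $\Bbbk(\!(\pi^{1/e})\!)$, and $D$ is the stabilizer of a periodic chain of $\Bbbk[[\pi^{1/e}]]$-lattices, say of period $n$. The algebra $\overline{D}:=D/\pi D$ is self-injective, and its indecomposable projective modules are uniserial of length $ne$. If $n=1$, then $D$ is a matrix algebra over $\Bbbk[[\pi^{1/e}]]$. We fix such a factor $D$ and put $\overline{R}:=R'/\pi R'$.

\textbf{Claim 1.} We have $ne\leq2$.

Suppose that $ne\geq3$. Let $Y$ be a uniserial $\overline{D}$-module of length two and let $f\colon X\to Y$ be the inclusion of its socle. Neither $X$ nor $Y$ is projective. The map $f$ is non-zero in the stable category, since otherwise it would extend to an embedding of the injective hull of $X$ into $Y$.

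The algebra $\overline{R}$ is a product of algebras of dual numbers, so its stable category is semisimple. Thus, there is an $\overline{R}$-linear map $g\colon Y\to X$ such that $f-fgf$ factors through a projective $\overline{R}$-module. For an $\overline{R}$-linear map $h$ between $\overline{D}$-modules, we use \eqref{eq:separability} to define the $\overline{D}$-linear map
\begin{gather*}
h^{\natural}(v):=\sum_ia_i\,h(b_iv).
\end{gather*}
It factors through $\overline{D}\otimes_{\overline{R}}h$. It follows that $(f-fgf)^{\natural}=f-fg^{\natural}f$ factors through a projective $\overline{D}$-module. Hence, $fg^{\natural}$ and $g^{\natural}f$ are non-zero idempotents in the stable endomorphism algebras of $Y$ and $X$, which are local. So $X$ and $Y$ are stably isomorphic, and therefore isomorphic. This contradiction proves Claim 1.

\textbf{Claim 2.} If $\varepsilon D\varepsilon$ is a direct sum of free bimodules for every primitive idempotent $\varepsilon$ of $R'$, then $ne=1$.

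Let $X$ be a $\overline{D}$-module. The action map $\varepsilon D\varepsilon\otimes_{R_{\varepsilon}}\varepsilon X\to\varepsilon X$ has the $R_{\varepsilon}$-linear section $v\mapsto\varepsilon\otimes v$. Its source is a direct sum of copies of $R_{\varepsilon}\otimes_{O'}\varepsilon X$, which is free over $R_{\varepsilon}/\pi R_{\varepsilon}$. Thus, $X$ is projective over $\overline{R}$, and hence over $\overline{D}$ by \eqref{eq:relative}. So $\overline{D}$ is semisimple, which proves Claim 2.

Let $x$ be an element of the orbit corresponding to $D$. If $e=1$, then $m_x(ty)=m_x(y)$ for all $y$, by \eqref{eq:multiplicities}. Hence, $\dim D_{y,y}=\dim D_{y,ty}$, and Lemma \ref{lemma:wall} and Claim 2 give $n=1$. If $e>1$, then $e=2$ and $n=1$ by Claim 1. This proves \eqref{local-1}.

If $e=2$, then $m_{\gamma x}(y)=m_x(ty)$. Therefore, \eqref{eq:multiplicities} gives
\begin{gather*}
\dim D_{y,z}=m_x(y)m_x(z)+m_x(ty)m_x(tz),\\
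\dim D_{y,z}-\dim D_{y,tz}=\delta(y)\,\delta(z).
\end{gather*}
By Lemma \ref{lemma:wall}, the last product is non-negative whenever $y\Sigma$ and $z\Sigma$ lie on the same side of the hyperplane. By the same lemma and Claim 2, we have $\delta(y)^2\neq0$ for some $y$. Since $\delta(ty)=-\delta(y)$, this proves \eqref{local-2}.
\end{proof}

\section{The structure theorem}\label{section:structure}

\subsection{The center is parabolic}\label{subsection:center}

For an $R$-$R^I$-lattice $M$, we write $\End_{R^I}(M)$ for its endomorphism algebra as a right $R^I$-module. It receives a homomorphism from $R$ and is isomorphic to $MM^{\star}$ as an $R$-bimodule.

\begin{definition}\label{def:admissible}
An $R$-$R^I$-lattice $M$ is \emph{admissible} if $MM^{\star}$ belongs to $\hS$ and $R^I$ is a direct summand of $M^{\star}M$.
\end{definition}

\begin{theorem}\label{thm:structure}
The indecomposable separable algebras in $\hS$ are exactly the algebras $\End_{R^I}(M)$, where $I\subseteq S$ and $M$ is an admissible $R$-$R^I$-lattice. The algebra determines $W_I$ up to conjugacy.
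\end{theorem}

\begin{proof}
Let $A$ be an indecomposable separable algebra in $\hS$, and let $Z$ be its center as a ring. Central idempotents of $A$ give decompositions in $\hS$, so $Z$ has no non-trivial idempotents.

Since $A$ is free over $O$, an element of $A\otimes_OK$ belongs to $A$ if it belongs to $A'$ for every height one prime $\mathfrak{p}$. By Proposition \ref{prop:local}\eqref{local-1}, this holds for all central elements which are integral over $O$. Hence, $Z$ is the integral closure of $O$ in the center $F$ of $A\otimes_OK$. In particular, $F$ is a field, and $G$ acts transitively on $\mathcal{X}$.

The inertia subgroups of $\Gal(\Kb/L)$ at the height one primes of $R$ are topologically generated by elements $\gamma$ mapping to $1\in W$, or by squares of elements $\gamma$ mapping to reflections. By Proposition \ref{prop:local}\eqref{local-1}, they act trivially on $\mathcal{X}$. So the normalization of $R$ in $F\otimes_KL$ is unramified in codimension one. By purity of the branch locus \cite[Expos\'e X, Th\'eor\`eme 3.1]{SGA}, it is \'etale over $R$. As $R$ is complete with algebraically closed residue field, it is a product of copies of $R$. Thus, $G$ acts on $\mathcal{X}$ through $W$. Fixing $x\in\mathcal{X}$, with stabilizer $H\subseteq W$, we obtain $Z\cong R^H$.

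Now choose $\rho\in\Sigma$ and consider the barycenter
\begin{gather*}
\beta:=\sum_{y\in W}m_x(y)\,y\rho\in V.
\end{gather*}
By \eqref{eq:multiplicities}, the group $H$ fixes $\beta$. Let $t$ be a reflection which does not belong to $H$, with root $\alpha$. Choose $\gamma$ mapping to $t$, so that $\gamma x\neq x$. Pairing $y$ with $ty$, we find that
\begin{gather*}
\langle\beta,\alpha\rangle=\sum_{y\,:\,\langle y\rho,\alpha\rangle>0}\big(m_x(y)-m_x(ty)\big)\langle y\rho,\alpha\rangle,
\end{gather*}
and this is non-zero by Proposition \ref{prop:local}\eqref{local-2}. So all reflections fixing $\beta$ belong to $H$. They generate the stabilizer of $\beta$, which is a parabolic subgroup. Hence, $H$ is equal to this stabilizer. After changing $x$, we may assume that $H=W_I$ for some $I\subseteq S$, and we identify $Z$ with $R^I$.

The algebra $A$ is free over $Z$, because it is free over $O$ and $Z$ is regular. The natural map $A\otimes_ZA^{\mathrm{op}}\to\End_Z(A)$ is a map between free $Z$-modules of the same rank. By Proposition \ref{prop:local}\eqref{local-1}, its determinant lies in no height one prime, so it is an isomorphism. Thus, $A$ is an Azumaya algebra over a complete local ring with algebraically closed residue field. It follows that $A\cong\End_{R^I}(M)$ for a free right $R^I$-module $M$. The homomorphism $R\to A$ turns $M$ into an $R$-$R^I$-lattice, and $MM^{\star}\cong A$ belongs to $\hS$.

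It remains to show that, for a non-zero lattice $M$ with $MM^{\star}\in\hS$, the algebra $\End_{R^I}(M)$ is separable if and only if $M$ is admissible. Its multiplication is obtained from the evaluation $M^{\star}M\to R^I$ by the Morita equivalence $U\mapsto MUM^{\star}$. So the algebra is separable if and only if the evaluation splits. By adjunction, every bimodule map $M^{\star}M\to R^I$ factors through the evaluation. Hence, the evaluation splits if and only if $R^I$ is a direct summand of $M^{\star}M$.

Finally, the center of $\End_{R^I}(M)$ is the $O$-algebra $R^I$. This shows that the algebra is indecomposable and, by Galois theory, that it determines $W_I$ up to conjugacy.
\end{proof}

\begin{remark}
A separable algebra in graded Soergel bimodules gives one in $\hS$ by completion. Theorem \ref{thm:structure} therefore also applies to the completions of the higher idempotents considered in \cite{Rec}.
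\end{remark}

\subsection{The associated birepresentations}\label{subsection:associated}

For an admissible lattice $M$, let $\widehat{\mathbf{P}}_M$ be the full subcategory $\add(\hS M)$ of $R$-$R^I$-lattices. Let $\mathbf{P}_M$ be the birepresentation of $\cS$ obtained from it by reducing all morphism spaces modulo $\mathfrak{m}$.

\begin{corollary}\label{cor:projectives}
The projective birepresentations of $\cS$ are exactly the finite direct sums of the birepresentations $\mathbf{P}_M$, for admissible lattices $M$.
\end{corollary}

\begin{proof}
Let $A=\End_{R^I}(M)$. The morphisms between free $A$-modules are given by $\Hom_A(BA,CA)=\Hom(B,CA)$, both in $\hS$ and in $\cS$, and idempotents lift modulo $\mathfrak{m}$. Hence, $\mathbf{mod}_{\cS}(A)$ is the reduction of the category $\add(\hS A)$ of $R$-$A$-bimodules. The Morita equivalence ${}_{-}\otimes_AM$ identifies the latter with $\widehat{\mathbf{P}}_M$. The claim now follows from Proposition \ref{prop:lifting} and Theorem \ref{thm:structure}.
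\end{proof}

\begin{example}\label{ex:singular}
The ring $R$, regarded as an $R$-$R^I$-lattice, is admissible. The corresponding algebra is $B_{w_I}$. We denote the associated categories by $\widehat{\mathbf{P}}_I$ and $\mathbf{P}_I$. They consist of one-sided singular Soergel bimodules.
\end{example}

\begin{example}\label{ex:syzygy}
Admissible lattices need not be singular Soergel bimodules. Suppose that $W\neq1$, and let $M$ be the kernel of the multiplication $R\otimes_OR\to R$. By Schanuel's lemma, $MM^{\star}$ and $M^{\star}M$ are direct sums of $R$ and of copies of $R\otimes_OR=B_{w_S}$. So $M$ is admissible for $I=\emptyset$, and $\ch M=\sum_{w\neq1}w$. This is the analog of the syzygy of the trivial module of a $p$-group.
\end{example}

\section{The projective cover theorem}\label{section:covers}

Throughout this section, we fix $I\subseteq S$ and put $T:=R^I$ and $j:=j_I$. Let $\cB$ be the rigid monoidal category of all $T$-$T$-lattices.

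\subsection{Traces and semisimplification}\label{subsection:traces}

An endomorphism $f$ of $U\in\cB$ has two traces in $\End_{\cB}(T)=T$, namely
\begin{gather*}
\tr_r(f):=\big[T\to U^{\star}U\xrightarrow{\mathrm{id}\otimes f}U^{\star}U\to T\big],\quad
\tr_l(f):=\big[T\to UU^{\star}\xrightarrow{f\otimes\mathrm{id}}UU^{\star}\to T\big].
\end{gather*}
They can be computed on the generic fiber. Write $U\otimes_O\Kb=\bigoplus U_{y,z}$, where $y$ and $z$ now run over the set $W/W_I$ of $O$-embeddings $T\to\Kb$. By \eqref{eq:form}, the evaluations $U^{\star}U\to T$ and $UU^{\star}\to T$ are given on $U_{y,z}$ by $z(j)$ and $y(j)$ times the canonical pairing, respectively. The coevaluations are determined by the zigzag relations, and we obtain
\begin{gather}\label{eq:traces}
z\big(\tr_r(f)\big)=\sum_y\frac{z(j)}{y(j)}\Tr\big(f|_{U_{y,z}}\big),\qquad
y\big(\tr_l(f)\big)=\sum_z\frac{y(j)}{z(j)}\Tr\big(f|_{U_{y,z}}\big).
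\end{gather}
These are analogs of the residue formulas for Landau--Ginzburg defects in \cite{CM}. They show in particular that both traces are cyclic and additive.

\begin{lemma}\label{lemma:spherical}
The power series $\tr_r(f)$ and $\tr_l(f)$ have the same constant term, which we denote by $\tr(f)\in\mathbb{C}$. If $U$ is indecomposable and $f$ is not invertible, then $\tr(f)=0$.
\end{lemma}

\begin{proof}
By additivity, we may assume that $U$ is indecomposable. Then $f-c$ lies in the radical of $\End_{\cB}(U)$ for a unique $c\in\mathbb{C}$.

Extend the valuation of $L$ given by the order of vanishing at the origin to $\Kb$. Since $f-c$ is nilpotent on $U/\mathfrak{m}U$, all its eigenvalues have positive valuation. So $\Tr(f|_{U_{y,z}})$ has residue $c\dim U_{y,z}$. The $y(j)$ are real homogeneous polynomials of the same degree. Hence, the residue $u_y$ of $j/y(j)$ is a non-zero real rational function on the projective space of $V$. In particular, $\sum_yu_y^2\neq0$.

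Let $c_r$ and $c_l$ be the constant terms of the two traces. Taking residues in \eqref{eq:traces} gives
\begin{gather*}
c_r\,u_z=c\sum_y(\dim U_{y,z})\,u_y,\qquad c_l\,u_y=c\sum_z(\dim U_{y,z})\,u_z.
\end{gather*}
It follows that
\begin{gather*}
c_r\sum_yu_y^2=c\sum_{y,z}(\dim U_{y,z})\,u_yu_z=c_l\sum_yu_y^2,
\end{gather*}
which proves both assertions.
\end{proof}

Call a morphism $f\colon U\to U'$ in $\cB$ \emph{negligible} if $\tr(gf)=0$ for all $g\colon U'\to U$. The standard argument of \cite{BW,EO} now applies.

\begin{corollary}\label{cor:semisimple}
The negligible morphisms form a two-sided tensor ideal, and the quotient $\sB$ is a semisimple rigid monoidal category over $\mathbb{C}$ with simple unit. Every indecomposable object of $\cB$ is simple or zero in $\sB$. A morphism $T\to U$ is non-zero in $\sB$ if and only if it is a split monomorphism in $\cB$.
\end{corollary}

\begin{proof}
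Taking partial traces shows that negligible morphisms are stable under tensoring on the left, if we compute $\tr$ with $\tr_r$, and on the right, if we compute it with $\tr_l$. By Lemma \ref{lemma:spherical}, all non-invertible morphisms between indecomposable objects are negligible. This gives the first two assertions. The last one holds because $\tr$ is the constant term on the local ring $\End_{\cB}(T)=T$.
\end{proof}

\subsection{The top of a projective birepresentation}\label{subsection:top}

For $R$-$T$-lattices $X$ and $Y$, adjunction identifies a morphism $f\colon X\to Y$ with its \emph{mate} $\hat{f}\colon T\to X^{\star}Y$, which is a morphism in $\cB$.

\begin{proposition}\label{prop:top}
Let $M$ be an admissible $R$-$T$-lattice. Then $\mathbf{P}_M$ has a unique maximal stable ideal. The quotient $\mathbf{L}_M$ is simple transitive, and
\begin{gather}\label{eq:top}
\Hom_{\mathbf{L}_M}(X,Y)=\Hom_{\sB}(T,X^{\star}Y).
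\end{gather}
\end{proposition}

\begin{proof}
Let $\mathbf{N}$ consist of the morphisms $f$ of $\widehat{\mathbf{P}}_M$ for which $\hat{f}$ is negligible. The mates of $gfh$ and of $\mathrm{id}_B\otimes f$, for morphisms $g,h$ and $B\in\hS$, factor through $\hat{f}$. So $\mathbf{N}$ is a stable ideal. It contains all multiples of $\mathfrak{m}$, and it is proper because $T$ is a direct summand of $M^{\star}M$.

Suppose that $f\colon X\to Y$ does not belong to $\mathbf{N}$. Then $\mathrm{id}_M\otimes\hat{f}$ is a split monomorphism, and it factors as
\begin{gather}\label{eq:generation}
M\longrightarrow(MX^{\star})X\xrightarrow{\mathrm{id}\otimes f}(MX^{\star})Y.
\end{gather}
Here $MX^{\star}$ belongs to $\hS$, being a direct summand of $MM^{\star}B^{\star}$ for some $B\in\hS$. Hence, every stable ideal containing $f$ contains $\mathrm{id}_M$, and so it contains all morphisms. Thus, $\mathbf{N}$ contains every proper stable ideal.
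\end{proof}

In particular, the $\mathbf{P}_M$ are indecomposable. We call $\mathbf{L}_M$ the \emph{top} of $\mathbf{P}_M$.

We will use the following observation twice. A full additive functor from a Krull--Schmidt category sends indecomposable objects to indecomposable objects or to zero. Therefore, a non-zero full morphism from a finitary birepresentation to a transitive one is essentially surjective.

\begin{lemma}\label{lemma:cell}
The top of $\mathbf{P}_I$ is equivalent to $\mathbf{C}_I$.
\end{lemma}

\begin{proof}
The functor ${}_{-}\otimes_TR$ is a morphism of birepresentations from $\mathbf{P}_I$ to $\add(\cS B_{w_I})$. Since $R$ is free over $T$, we have
\begin{gather*}
\Hom(X\otimes_TR,Y\otimes_TR)=\Hom(X,Y)\otimes_TR.
\end{gather*}
The right multiplications by elements of the maximal ideal of $R$ generate a nilpotent stable ideal of $\add(\cS B_{w_I})$, so they vanish in $\mathbf{C}_I$. Hence, the composite $\mathbf{P}_I\to\mathbf{C}_I$ is full. It is non-zero, since it sends $R$ to $B_{w_I}$. So it is essentially surjective, and $\mathbf{C}_I$ is a simple transitive quotient of $\mathbf{P}_I$.
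\end{proof}

\subsection{All tops are parabolic}\label{subsection:cover}

\begin{theorem}\label{thm:cover}
Let $M$ be an admissible $R$-$R^I$-lattice.
\begin{enumerate}[$($i$)$]
\item\label{cover-1} The top of $\mathbf{P}_M$ is equivalent to the cell birepresentation $\mathbf{C}_I$.

\item\label{cover-2} We have $\mathbf{P}_M\simeq\mathbf{mod}_{\cS}(A)$ for a separable algebra $A$ whose underlying object is $B_{w_I}\oplus B$, where every indecomposable summand of $B$ is strictly greater than $B_{w_I}$ in the two-sided order.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal{Z}\subseteq\cB$ be the additive closure of the $T$-$T$-lattices obtained by restricting the objects of $\widehat{\mathbf{P}}_M$. We have $B_{w_I}=R\otimes_TR\in\hS$, and $XY^{\star}\in\hS$ for all $X,Y\in\widehat{\mathbf{P}}_M$. Therefore,
\begin{gather}\label{eq:closure}
UZ\in\mathcal{Z},\qquad ZZ^{\star}\in\hS_I,\qquad R\otimes_TZ\in\widehat{\mathbf{P}}_M,
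\end{gather}
for all $U\in\hS_I$ and $Z\in\mathcal{Z}$.

\textbf{Claim 1.} Some object of $\mathcal{Z}$ is non-zero in $\sB$.

For the algebra $MM^{\star}$, the set $\mathcal{X}$ from Subsection \ref{subsection:generic} is $W/W_I$. Let $x$ be the trivial coset, and put $m:=\sum_ym_x(y)\,y$ and $m^{\star}:=\sum_ym_x(y)\,y^{-1}$. By \eqref{eq:multiplicities}, we have
\begin{gather*}
\ch(MM^{\star})=|W_I|^{-1}\,m^{\star}m,\qquad wm=m\ \text{ for all }w\in W_I.
\end{gather*}
So $\ch(MM^{\star})$ lies in the two-sided ideal of $\mathbb{Q}W$ generated by $\ch B_{w_I}=\sum_{w\in W_I}w$.

By (S2), the split Grothendieck group of $\mathbf{L}_M$ is a $\mathbb{Z}W$-module. If $B_{w_I}$ annihilated $\mathbf{L}_M$, then so would $MM^{\star}$. This is impossible, because $M$ is a direct summand of $MM^{\star}M$. Hence, $R\otimes_TX$ is non-zero in $\mathbf{L}_M$ for some $X\in\widehat{\mathbf{P}}_M$. By \eqref{eq:top}, the lattice $X^{\star}\otimes_TR\otimes_TX$ is non-zero in $\sB$. Therefore, so is the restriction of $X$, which proves Claim 1.

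\textbf{Claim 2.} There is an object $Z\in\mathcal{Z}$ such that $ZZ^{\star}\cong T$ in $\sB$.

By (S2), the character of any $U\in\cB$ is the character of a unique integral linear combination of indecomposable objects of $\hS_I$. Let $\kappa(U)$ be the image of this linear combination in the Grothendieck ring of $\sB$. The map $\kappa$ respects direct sums, tensor products and duals, and $\kappa(U)=[U]$ for $U\in\hS_I$.

Let $Z\in\mathcal{Z}$ be indecomposable and write $\kappa(Z)=\sum_Yc_Y[Y]$, where $Y$ runs over the simple objects of $\sB$ coming from $\hS_I$ and $c_Y\in\mathbb{Z}$. By \eqref{eq:closure}, we have
\begin{gather}\label{eq:kappa}
[ZZ^{\star}]=\kappa(ZZ^{\star})=\kappa(Z)\,\kappa(Z)^{\star}.
\end{gather}
Comparing the coefficients of $[T]$ gives
\begin{gather*}
\sum_Yc_Y^2=\dim\End_{\sB}(Z)\in\{0,1\}.
\end{gather*}
Thus, $\kappa(Z)=0$ if $Z$ is zero in $\sB$, and otherwise $\kappa(Z)=\pm[Y]$ for a single $Y$.

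By Claim 1, there is an indecomposable $Z_0\in\mathcal{Z}$ with $\kappa(Z_0)=\pm[Y]$. The lattice $Y^{\star}Z_0$ belongs to $\mathcal{Z}$, and $[T]$ has a non-zero coefficient in $\kappa(Y^{\star}Z_0)=\pm[Y^{\star}Y]$. By the previous paragraph, some indecomposable summand $Z$ of $Y^{\star}Z_0$ satisfies $\kappa(Z)=\pm[T]$. Now \eqref{eq:kappa} proves Claim 2.

Fix $Z$ as in Claim 2. By \eqref{eq:closure}, the functor ${}_{-}\otimes_TZ$ is a morphism of birepresentations $\mathbf{P}_I\to\mathbf{P}_M$. Let $X,Y\in\widehat{\mathbf{P}}_I$ and put $U:=X^{\star}Y$. In terms of mates, the effect of this functor on morphisms $X\to Y$ is the map
\begin{gather*}
\Hom(T,U)\longrightarrow\Hom(Z,UZ)\cong\Hom(T,Z^{\star}UZ),\qquad g\longmapsto g\otimes\mathrm{id}_Z.
\end{gather*}
This map descends to $\sB$. There it is injective, because tensoring further with $Z^{\star}$ recovers $g$. It is then bijective, because
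\begin{gather*}
\Hom_{\sB}(Z,UZ)\cong\Hom_{\sB}(ZZ^{\star},U)\cong\Hom_{\sB}(T,U).
\end{gather*}
By \eqref{eq:top}, we obtain a fully faithful morphism from the top of $\mathbf{P}_I$ to $\mathbf{L}_M$. It is an equivalence, since $\mathbf{L}_M$ is transitive. Together with Lemma \ref{lemma:cell}, this proves \eqref{cover-1}.

For \eqref{cover-2}, consider $X:=R\otimes_TZ\in\widehat{\mathbf{P}}_M$. It is non-zero in $\mathbf{L}_M$, being the image of $R$ under the equivalence above. By \eqref{eq:top}, it is admissible. By \eqref{eq:generation} for $f=\mathrm{id}_X$, it generates $\widehat{\mathbf{P}}_M$. Hence, $\mathbf{P}_M=\mathbf{P}_X\simeq\mathbf{mod}_{\cS}(XX^{\star})$.

Write $ZZ^{\star}\cong T\oplus N$, where $N\in\hS_I$ is zero in $\sB$. Then
\begin{gather*}
XX^{\star}\cong B_{w_I}\oplus B,\qquad B:=R\otimes_TN\otimes_TR.
\end{gather*}
Since $N$ is a direct summand of the restriction of some $C\in\hS$, the lattice $B$ is a direct summand of $B_{w_I}CB_{w_I}$. So its indecomposable summands are greater than or equivalent to $B_{w_I}$. On the other hand, $(BY)^{\star}BY$ has $N$ as a tensor factor for every $Y\in\widehat{\mathbf{P}}_I$. By \eqref{eq:top}, it follows that $B$ annihilates $\mathbf{C}_I$. Since $B_{w_I}$ does not, no summand of $B$ lies in the two-sided cell of $B_{w_I}$.
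\end{proof}

\begin{corollary}\label{cor:cover}
A simple transitive birepresentation of $\cS$ has a projective cover if and only if it is equivalent to $\mathbf{C}_I$ for some $I\subseteq S$. Up to equivalence, $\mathbf{C}_I$ depends only on the conjugacy class of $W_I$.
\end{corollary}

\begin{proof}
A simple transitive quotient of a direct sum is a quotient of one of the summands. The first assertion therefore follows from Corollary \ref{cor:projectives}, Proposition \ref{prop:top}, Lemma \ref{lemma:cell} and Theorem \ref{thm:cover}.

If $W_J$ is conjugate to $W_I$, then $R^J\cong R^I$ as $O$-algebras. Via this isomorphism, the $R$-$R^J$-lattice $R$ becomes an admissible $R$-$R^I$-lattice $M$ with $\mathbf{P}_M\simeq\mathbf{P}_J$. Comparing the tops gives $\mathbf{C}_I\simeq\mathbf{C}_J$.
\end{proof}

\begin{example}\label{ex:types}
\leavevmode
\begin{enumerate}[$($i$)$]
\item In type $A$, every simple transitive birepresentation is a cell birepresentation and is determined by its apex \cite{MM1,MM5}. Every two-sided cell contains some $w_I$. So all simple transitive birepresentations have projective covers.

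\item For dihedral groups there are simple transitive birepresentations attached to the Dynkin diagrams $D_n$ ($n\geq4$), $E_6$, $E_7$ and $E_8$, which are not cell birepresentations \cite{KMMZ,MT}. None of them has a projective cover.

\item The Weyl group of type $E_8$ has $46$ two-sided cells, but only $41$ conjugacy classes of parabolic subgroups, see \cite{GP}. So there are at least five two-sided cells $\mathcal{J}$ such that no simple transitive birepresentation with apex $\mathcal{J}$ has a projective cover.
\end{enumerate}
\end{example}

\end{document}
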